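\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
\Large\bf Precise deviations for Hawkes processes over the whole range
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gao and Zhu expanded $\PP(N_t=tx)$ for a subcritical linear Hawkes process, for fixed $x$ and under moment conditions on the kernel. We prove a saddlepoint expansion of every order for $\PP(N_t=n)$, with matching two-sided bounds, uniformly in all $t>0$ and $n\ge1$. It holds for every bounded integrable kernel, without stability or moment assumptions. We also find the necessary and sufficient condition for the expansion of Gao and Zhu. Finally, we obtain exact non-Gaussian asymptotics for supercritical processes above a threshold and for subcritical processes at the scale $n\asymp t^2$.
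\end{abstract}

\section{Introduction}

A linear Hawkes process \cite{Hawkes} is a counting process $N_t$, started from an empty history, with intensity
\[
\lambda_t=\nu+\int_0^{t-}h(t-s)\,dN_s,\qquad \nu>0,\quad h\ge0 .
\]
Each event raises the rate of later events, which makes it a standard model for clustered arrivals in finance, seismology and neuroscience. In this paper $h$ is locally bounded and
\[
\rho:=\int_0^\infty h(s)\,ds\in(0,\infty),\qquad H(t):=\int_t^\infty h(s)\,ds .
\]

We begin with what is known when $\rho<1$. A functional central limit theorem is in \cite{Bacry} and a moderate deviation principle is in \cite{ZhuMDP}. Bordenave and Torrisi \cite{BT} proved the large deviation principle for $N_t/t$, whose rate function is
\begin{equation}\label{I}
I(x)=x\log\frac{x}{\nu+\rho x}-x+\rho x+\nu .
\end{equation}
Using mod-$\phi$ convergence \cite{FMN}, Gao and Zhu \cite{GZ} showed that if $\int_0^\infty s^{v+1}h(s)\,ds<\infty$, then for fixed $x>0$ and $tx\in\mathbb N$,
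\begin{equation}\label{GZ}
\PP(N_t=tx)=e^{-tI(x)}\sqrt{\frac{I''(x)}{2\pi t}}\Big(\psi(\theta^*)+\sum_{k=1}^{v-1}\frac{a_k}{t^k}+O(t^{-v})\Big).
\end{equation}
The constants are recalled in Section \ref{S:linear}. They also expanded $\PP(N_t\ge tx)$. Analogues for discrete-time models were obtained in \cite{KT,WH}. In \cite{WH} the expansion is uniform on compact sets of $x$, again under stability and moment conditions.

Our main result, Theorem \ref{T:main}, is an expansion with no restriction on $t$ or $n$, on the decay of the integrable kernel, or on whether $\rho<1$. Its relative error is bounded by a single standardized cumulant, and the leading term is always correct up to a constant factor. We then make the asymptotics explicit.
\begin{itemize}
\item Away from the mean, \eqref{GZ} holds if and only if $H(t)=O(t^{-v-1})$ (Theorem \ref{T:linear}).
\item If $\rho>1$, the shape of the asymptotics changes at a finite value $x_c$. We find the exact equivalent at and above $x_c$ (Theorem \ref{T:super}).
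\item If $\rho<1$ and $h$ has a second moment, the relative error of order $v$ is $O((1/n+n/t^2)^v)$, and a non-Gaussian law appears at $n\asymp t^2$ (Theorem \ref{T:quad}).
\end{itemize}

The saddlepoint expansion itself goes back to Daniels \cite{Daniels}. Its validity far in the tail of a compound Poisson law was studied in \cite{EJMT,Jensen}, and for subordinators in \cite{GLT}, under regularity or scaling conditions on the jumps. Here the jump law is known only through a nonlinear Volterra equation. The tilted law need not be close to Gaussian, and its characteristic function may decay only like a small power. The main work is to extract from the Volterra equation two inequalities that hold at every tilt, Lemmas \ref{L:cum} and \ref{L:key}.

Section \ref{S:main} states the results and the main lemmas, Section \ref{S:ex} contains examples, and Section \ref{S:proofs} contains the proofs.

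\section{Main Results}\label{S:main}

In the immigration-birth representation \cite{HO}, immigrants arrive at rate $\nu$, and every point has children at rate $h(u)$ at age $u$. Let $S_s$ count the points born by time $s$ in the family of an immigrant arriving at time $0$, the immigrant included. Put $S_s=0$ for $s<0$ and $F(s;z)=\EE e^{zS_s}$. Then (see e.g.\ \cite{GZ})
\begin{gather}
F(s;z)=\exp\Big(z+\int_0^\infty h(u)\big(F(s-u;z)-1\big)\,du\Big),\qquad s\ge0,\label{V}\\
K_t(z):=\log\EE e^{zN_t}=\nu\int_0^t(F(s;z)-1)\,ds=\sum_{k\ge1}p_k(e^{kz}-1),\label{K}
\end{gather}
where $p_k=\nu\int_0^t\PP(S_s=k)\,ds$.

\begin{proposition}\label{P:dom}
The set $\Theta=\{\theta\in\mathbb R:K_t(\theta)<\infty\}$ is open, and $K_t'$ maps it bijectively onto $(0,\infty)$. For $\theta\in\Theta$, the function $F(\cdot;\theta)$ is bounded on $[0,t]$.
\end{proposition}

For $\theta\in\Theta$ write
\[
\sigma^2=K_t''(\theta),\qquad \kappa_j=K_t^{(j)}(\theta)/\sigma^j,\qquad d\PP_\theta=e^{\theta N_t-K_t(\theta)}d\PP .
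\]
In the theorems, $\theta$ is the saddlepoint, defined by $K_t'(\theta)=n$, and
\[
Q_t(n)=\frac{e^{K_t(\theta)-n\theta}}{\sqrt{2\pi\sigma^2}},\qquad J(z)=\frac1{1-e^{-z}} .
\]
Let $Z$ be standard normal. Let $c_k$ be the coefficient of $\epsilon^{2k}$ in the formal series
\[
\EE\exp\Big(\sum_{j\ge3}\frac{\kappa_j}{j!}\epsilon^{j-2}(iZ)^j\Big),
\]
so that $c_1=\kappa_4/8-5\kappa_3^2/24$. For $\theta>0$, define $\tilde c_k$ in the same way with the additional factor $J(\theta+i\epsilon Z/\sigma)/J(\theta)$ inside the expectation.

\subsection{Precise Deviations over the Whole Range}\label{S:whole}

Our only hypothesis is that, for some $\Lambda\ge1$,
\begin{equation}\label{A}
\int_0^th(s)\,ds\le\Lambda\qquad\text{and}\qquad h\le\Lambda\nu\ \text{ on }[0,t].
\end{equation}
If $h$ is bounded and integrable, one $\Lambda$ works for all $t$. In this subsection and its proofs, positive constants $c,C$ depend only on $\Lambda$ and on the orders $v,j,k$ involved.

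\begin{theorem}\label{T:main}
Assume \eqref{A}. Let $n\ge1$ and $v\ge1$ be integers.

(i) We have $c\,Q_t(n)\le\PP(N_t=n)\le C\,Q_t(n)$. Moreover $\kappa_{2v+2}\le C$, and
\begin{equation}\label{exp1}
\Big|\frac{\PP(N_t=n)}{Q_t(n)}-1-\sum_{k=1}^{v-1}c_k\Big|\le C\kappa_{2v+2}.
\end{equation}

(ii) If $n>\EE N_t$, then
\[
c\le\PP(N_t\ge n)\,e^{n\theta-K_t(\theta)}\big(1+\sigma(1-e^{-\theta})\big)\le C,
\]
and
\begin{equation}\label{exp2}
\Big|\frac{\PP(N_t\ge n)}{J(\theta)Q_t(n)}-1-\sum_{k=1}^{v-1}\tilde c_k\Big|\le C\big(\kappa_{2v+2}+(\sigma\theta)^{-2v}\big).
\end{equation}
\end{theorem}

In particular $\PP(N_t=n)\sim Q_t(n)$ whenever $\kappa_4\to0$. The parameters $\nu$ and $h$ may vary with $t$ and $n$, so nearly unstable processes and large baselines are included. We will see that $\kappa_4$ need not be small.

The proof rests on four lemmas. All of them assume \eqref{A} and hold for arbitrary $\theta\in\Theta$. The first is a self-concordance property of $K_t$.

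\begin{lemma}\label{L:cum}
$K_t'''(\theta)\le C(\sigma^2+\sigma^3)$, and $K_t^{(j)}(\theta)\le C(1+\sigma)^j$ for $j\ge2$.
\end{lemma}

The second is the main technical estimate. It says that at every frequency, either the characteristic function is small or its logarithm is smooth.

\begin{lemma}\label{L:key}
Let $0<|y|\le\pi$ and $\cD=K_t(\theta)-\Re K_t(\theta+iy)$. For $j\ge2$,
\[
|y|^j\,|K_t^{(j)}(\theta+iy)|\le C(1+\cD)^C .
\]
\end{lemma}

Fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$.

\begin{lemma}\label{L:loc}
There is $c_*=c_*(\Lambda)>0$ with the following property. Let $\sigma\ge1$, let $m$ be an integer with $|m-K_t'(\theta)|\le c_*\sigma$, and put
\[
\Phi(u)=K_t(\theta+iu/\sigma)-K_t(\theta)-imu/\sigma .
\]
Let $\cA\equiv1$ or, if $\theta>0$, $\cA(u)=J(\theta+iu/\sigma)/J(\theta)$. Then for $1\le r\le\pi\sigma$ and $k\ge1$,
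\[
\Big|\int_{-\pi\sigma}^{\pi\sigma}\big(1-\chi(u/r)\big)\cA(u)e^{\Phi(u)}\,du\Big|\le Cr^{-k}.
\]
\end{lemma}

\begin{lemma}\label{L:llt}
Take a sequence of parameters $(\nu,h,t,\theta)$ with a common $\Lambda$ and $\sigma\to\infty$. Suppose that $(N_t-K_t'(\theta))/\sigma$ converges in law under $\PP_\theta$. Then the limit has a continuous density $f$ near $0$, with $f(0)>0$, and
\[
\sigma\,\PP_\theta(N_t=m)-f\big((m-K_t'(\theta))/\sigma\big)\to0
\]
uniformly for $|m-K_t'(\theta)|\le c_*\sigma$.
\end{lemma}

As a consequence, asymptotics of $K_t$ on the real axis already determine local probabilities, whether or not the limit is Gaussian.

\begin{proposition}\label{P:transfer}
Let $h$ be bounded and let $t\to\infty$. Let $\theta_0,n_0,C_t$ and $\ell\to\infty$ depend on $t$. Let $f\ge0$ be such that $\Psi(\lambda)=\log\int e^{\lambda y}f(y)\,dy$ is finite for $\lambda<\lambda_0$, where $\lambda_0\ge0$. Assume that
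\[
K_t(\theta_0+\lambda/\ell)-\lambda n_0/\ell-C_t\to\Psi(\lambda)\qquad\text{for all }\lambda<0 .
\]
If $(n-n_0)/\ell\to y=\Psi'(\lambda_1)$ for some $\lambda_1<\lambda_0$, and $f$ is continuous at $y$, then
\[
\PP(N_t=n)\sim e^{C_t-n\theta_0}f(y)/\ell .
\]
\end{proposition}

\subsection{Precise Large Deviations at the Linear Scale}\label{S:linear}

From now on, outside the proofs for Section \ref{S:whole}, constants may depend on $\nu$, $h$ and $x$. If $\rho\le1$, put $\theta_c=\rho-1-\log\rho$ and $x_c=\infty$. If $\rho>1$, put $\theta_c=0$ and $x_c=\nu q/(1-\rho q)$, where $q<1/\rho$ is the extinction probability, $q=e^{\rho(q-1)}$. For $\Re z<\theta_c$,
\[
F(s;z)\to F_\infty(z):=\EE[e^{zS_\infty};S_\infty<\infty],\qquad F_\infty=e^{z+\rho(F_\infty-1)},\qquad \rho|F_\infty|<1 .
\]
Let $\eta=\nu(F_\infty-1)$. For $0<x<x_c$ define $\theta^*<\theta_c$ by $\eta'(\theta^*)=x$. Then
\[
\gamma:=F_\infty(\theta^*)=\frac{x}{\nu+\rho x},\qquad x\theta^*-\eta(\theta^*)=I(x),\qquad \eta''(\theta^*)=\frac1{I''(x)},
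\]
with $I$ as in \eqref{I}. We have $\theta^*=0$ only when $\rho<1$ and $x=\nu/(1-\rho)$.

When $\int_0^\infty sh(s)\,ds<\infty$, put
\[
\cE_t(z)=\nu\int_t^\infty\big(F_\infty(z)-F(s;z)\big)\,ds,\qquad \psi=e^{-\cE_0}.
\]
The $a_k$ in \eqref{GZ} are the coefficients that Laplace's method gives for $\int\psi(z)e^{t(\eta(z)-xz)}dz$ at $\theta^*$. They are listed in \cite{GZ}.

\begin{theorem}\label{T:linear}
Let $0<x<x_c$ and $v\ge1$, and let $t\to\infty$ with $n=tx\in\mathbb N$. The kernel need not be bounded.

(i) $\PP(N_t=n)=Q_t(n)\big(1+\sum_{k=1}^{v-1}c_k+O(t^{-v})\big)$, and $c_k=O(t^{-k})$.

(ii) If $\theta^*\ne0$ and $\int_0^\infty sh(s)\,ds=\infty$, then
\[
\log\big(\sqrt t\,e^{tI(x)}\PP(N_t=n)\big)\sim x(1-\gamma)\int_0^tH(s)\,ds\to\pm\infty .
\]

(iii) If $\theta^*\ne0$ and $\int_0^\infty sh(s)\,ds<\infty$, then
\[
\PP(N_t=n)=e^{-tI(x)}\sqrt{\frac{I''(x)}{2\pi t}}\Big(\psi(\theta^*)+\sum_{k=1}^{v-1}\frac{a_k}{t^k}+\big(\psi(\theta^*)+o(1)\big)\cE_t(\theta^*)+O(t^{-v})\Big).
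\]
Furthermore, $\cE_t(\theta^*)=O(t^{-v})$ if and only if $H(t)=O(t^{-v-1})$.

Hence, for $\theta^*\neq0$, the expansion \eqref{GZ} holds if and only if $H(t)=O(t^{-v-1})$.
\end{theorem}

If $\theta^*>0$, the same statements hold for $\PP(N_t\ge n)$, with the factor $J$ inserted in the prefactor and the coefficients as in \eqref{exp2}.

Now let $\rho>1$, and define $\alpha>0$ by $\int_0^\infty e^{-\alpha s}h(s)\,ds=1$. A family is a non-lattice Crump--Mode--Jagers process whose offspring number is Poisson. We use the following classical facts \cite{Doney,Nerman}: $e^{-\alpha s}\EE S_s$ is bounded, and $e^{-\alpha s}S_s$ converges in law to a finite variable $W$ with $\PP(W=0)=q$. With Euler's constant $\gamma_E$, put
\[
\beta=\frac{\nu(1-q)}{\alpha},\qquad \varsigma^2=\frac{\nu q}{(1-\rho q)^3},\qquad
C_0=\exp\big(-\beta\gamma_E-\beta\,\EE[\log W\mid W>0]\big).
\]

\begin{theorem}\label{T:super}
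Let $\rho>1$, let $h$ be bounded, and assume $\int_0^\infty sh(s)\,ds<\infty$. Then $0<C_0<\infty$. If $t\to\infty$ with $\liminf(n-x_ct)/\sqrt t>-\infty$ and $\log n=o(t)$, then
\[
\PP(N_t=n)\sim\frac{C_0\,e^{-\nu(1-q)t}}{\Gamma(\beta)}\,\EE\Big[\big(n-x_ct-\varsigma\sqrt t\,Z\big)_+^{\beta-1}\Big],
\]
where $u_+^{\beta-1}=u^{\beta-1}1_{\{u>0\}}$. In particular, for $x>x_c$,
\[
\PP(N_t=tx)\sim C_0\,e^{-\nu(1-q)t}\,\frac{\big((x-x_c)t\big)^{\beta-1}}{\Gamma(\beta)} .
\]
\end{theorem}

\subsection{Precise Deviations up to the Quadratic Scale}\label{S:quad}

\begin{theorem}\label{T:quad}
Let $\rho<1$, let $h$ be bounded, and assume $\int_0^\infty s^2h(s)\,ds<\infty$. Put $\mu=\rho^{-1}\int_0^\infty sh(s)\,ds$ and $\beta_0=2\nu\mu/\rho$.

(i) For all $t\ge1$ and $n\ge1$, we have $\kappa_{2v+2}\le C(1/n+n/t^2)^v$.

(ii) Let $f$ be the continuous density of $\sum_{j\ge1}G_j/(2\pi^2\mu^2j^2)$, where the $G_j$ are independent Gamma$(\beta_0,1)$ variables. If $t\to\infty$ and $n/t^2\to y\in(0,\infty)$, then
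\[
\PP(N_t=n)\sim e^{K_t(\theta_c)-n\theta_c}\,t^{-2}f(y).
\]
Here $K_t(\theta_c)=\nu(\rho^{-1}-1)t-(\beta_0+o(1))\log t$.
\end{theorem}

The law in (ii) belongs to the hyperbolic family studied in \cite{PY}.

\begin{remark}\label{R:sharp}
Put $\Gamma^*(u)=\Gamma(u)/(\sqrt{2\pi}\,u^{u-1/2}e^{-u})>1$. As $y\to\infty$, the exponential tilt of $f$ with mean $y$, once standardized, tends to a standardized Gamma$(\beta_0)$ law, because the term $j=1$ dominates. Applying Lemma \ref{L:llt} along diagonal sequences shows that the limit of $\PP(N_t=n)/Q_t(n)$ tends to $1/\Gamma^*(\beta_0)<1$. Thus the range $1\ll n\ll t^2$, in which (i) gives $\PP(N_t=n)\sim Q_t(n)$, cannot be extended to $n=O(t^2)$.
\end{remark}

\section{Illustrations}\label{S:ex}

Take $h=1_{[0,1]}$ and $t=1$. Then $N_1$ is negative binomial with shape $\nu$, and a direct computation gives
\[
\frac{\PP(N_1=n)}{Q_1(n)}=\frac{\Gamma^*(n+\nu)}{\Gamma^*(n)\Gamma^*(\nu)},\qquad \kappa_4=\frac6\nu+\frac{\nu}{n(n+\nu)} .
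\]
As $n\to\infty$ the ratio tends to $1/\Gamma^*(\nu)$. For large $\nu$ this is $1-\frac1{12\nu}+O(\nu^{-2})$, so the error in \eqref{exp1} with $v=1$ has the right order. As $\nu\to0$ it tends to $0$, so the constants must depend on $\sup h/\nu$. We do not know whether their dependence on $\int_0^th$ can be removed.

The kernel $h(s)=(1+s)^{-3}$ appears in the numerical section of \cite{GZ}. Its second moment is infinite, and $H(t)=\frac12(1+t)^{-2}$. By Theorem \ref{T:linear}, when $\theta^*\ne0$, \eqref{GZ} holds for $v=1$ and fails for $v=2$.

\section{Appendix: Proofs}\label{S:proofs}

We write $h*f(s)=\int_0^sh(u)f(s-u)\,du$.

\subsection{Proofs of the Results in Section \ref{S:whole}}

A linear time change reduces to $\nu=1$ and preserves \eqref{A}. So in this subsection $h\le\Lambda$ and $\int_0^t h\le\Lambda$. We write $K=K_t$, and $F^{(j)}$ denotes a derivative in $z$.

\begin{proof}[Proof of Proposition \ref{P:dom}]
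Condition \eqref{A} holds for some $\Lambda$. For $\theta\le0$ we have $F\le1$. If $\theta\ge0$ and $K(\theta)<\infty$, then \eqref{V} gives $F(\cdot;\theta)\le m:=e^{\theta+\Lambda K(\theta)}$ on $[0,t]$.

For small $\delta>0$, the function $F(s;\theta)\exp(\delta e^{2\Lambda ms})$ is a supersolution of \eqref{V} at $z=\theta+\delta$, because $e^u-1\le2u$ on $[0,1]$. It therefore dominates the iterates of \eqref{V} started from $1$. These iterates count successive generations, and they increase to $F(\cdot;\theta+\delta)$. So $\Theta$ is open.

By \eqref{K}, $K'$ is strictly increasing and $K'(-\infty)=0$. If $\sup\Theta<\infty$, then $K$, and hence $K'$, tends to infinity there. Otherwise use $K'(\theta)\ge p_1e^\theta$.
\end{proof}

Given a bounded weight $a\ge0$ on $[0,t]$, define
\[
Tf=h*(af),\qquad R=\sum_{k\ge1}T^k,\qquad \langle f\rangle=\int_0^ta\,(f+Rf)\,ds .
\]
For bounded $f$, the Volterra equation $U=a(f+h*U)$ has the unique bounded solution $U=a(f+Rf)$. It satisfies $h*U=Rf$ and $\int_0^tU=\langle f\rangle$. Bounded subsolutions lie below $U$ and bounded supersolutions lie above it. The functional $\langle\cdot\rangle$ is integration against a positive measure.

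\begin{lemma}\label{L:res}
For bounded $f\ge0$, we have $Rf\le\Lambda\langle f\rangle$ and $\langle(Rf)^2\rangle\le\Lambda\langle f\rangle^2$.
\end{lemma}

\begin{proof}
The first bound follows from $h\le\Lambda$. For the second, let $\bar U(s)=\int_0^sU$. Using $U(r')\ge h(s-r')U(r')/\Lambda$, we get
\[
\big(\bar U\,(h*U)-h*(U\bar U)\big)(s)=\int_0^sh(s-r)U(r)\int_r^sU(r')\,dr'\,dr\ge\frac{(h*U)^2(s)}{2\Lambda}.
\]
Since $U\ge a\,(h*U)$, the function $V=2\Lambda U\bar U$ satisfies $V\ge a((Rf)^2+h*V)$. Hence $\langle(Rf)^2\rangle\le\int_0^tV=\Lambda\bar U(t)^2$.
\end{proof}

Let $L(\cdot;z)=z+h*(F(\cdot;z)-1)$, so that $F=e^L$, and let $L_j=\partial_z^jL$. Then $F^{(1)}=FL_1$ and $L_1=1+h*(FL_1)$. For $j\ge2$, Fa\`a di Bruno's formula gives
\begin{equation}\label{FdB}
F^{(j)}=F\,(Y_j+h*F^{(j)}),\qquad L_j=h*F^{(j)},\qquad Y_j=\sum\prod_{b}L_{|b|}.
\end{equation}
The sum is over the partitions of $\{1,\dots,j\}$ into at least two blocks $b$.

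\begin{proof}[Proof of Lemma \ref{L:cum}]
Take $z=\theta$ and $a=F(\cdot;\theta)$. For $j\ge2$ we have $K^{(j)}=\langle Y_j\rangle$ and $L_j=RY_j$. In particular $\sigma^2=\langle L_1^2\rangle\ge\int_0^tFL_1^2$. By Lemma \ref{L:res},
\begin{equation}\label{Lj}
\sup L_j\le\Lambda K^{(j)},\qquad \langle L_j^2\rangle^{1/2}\le\sqrt\Lambda\,K^{(j)},\qquad j\ge2 .
\end{equation}

We claim that $\sup L_1\le C(1+\sigma)$. If $\theta\le0$, then $F\le1$, and
\[
(L_1-1)^2\le(h*F)\,\big(h*(FL_1^2)\big)\le\Lambda^2\sigma^2 .
\]
If $\theta>0$, then $F^{(1)}(s)=\EE[S_se^{\theta S_s}]$ is nondecreasing on $\mathbb R$. So for $s_1<s_2$,
\[
0\le L_1(s_2)-L_1(s_1)=\int_0^\infty h(u)\big(F^{(1)}(s_2-u)-F^{(1)}(s_1-u)\big)\,du\le\Lambda\int_{s_1}^{s_2}FL_1 .
\]
Thus $\frac{d}{ds}L_1^2\le2\Lambda FL_1^2$ almost everywhere, and $L_1^2\le1+2\Lambda\sigma^2$. This proves the claim.

Each product in $Y_j$ has at least two factors. Bound two of them in $L^2(\langle\cdot\rangle)$ and the others uniformly. With \eqref{Lj}, induction gives $K^{(j)}\le C(1+\sigma)^j$. Likewise
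\[
K'''=\langle L_1^3+3L_1L_2\rangle\le C(1+\sigma)\sigma^2+3\sqrt\Lambda\,\sigma^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key}]
We may take $y>0$. The letter $\Pi$ denotes any quantity of the form $C(1+\cD)^C$. Write $F=F(\cdot;\theta)$ and $F_y=F(\cdot;\theta+iy)$, and put
\[
D=F-\Re F_y\ge0,\qquad A=h*D,\qquad B=y+h*\Im F_y .
\]
Then $A$ and $B$ are continuous, $F_y=Fe^{-A+iB}$, $\int_0^tD=\cD$, and $D\ge F(1-e^{-A})$.

We now use the weight $a=|F_y|=Fe^{-A}$. Let
\[
\phi=e^A-A-\cos B\ge\tfrac12A^2+1-\cos B .
\]
Since $D=a(e^A-\cos B)$, we have
\begin{equation}\label{Dphi}
D=a(\phi+h*D),\qquad A=R\phi\le\Lambda\cD .
\end{equation}
The lemma will follow from this property on $[0,t]$:
\begin{equation}\label{star}
|B|\le\Pi,\qquad\text{and}\qquad A\ge1/\Pi\ \text{ wherever }|B|\ge3\pi/2 .
\end{equation}

\emph{Step 1: \eqref{star} implies the lemma.}
On $\{|B|\le3\pi/2\}$ we have $B^2\le C(1-\cos B)$. Together with \eqref{star}, this gives $|B|\le\Pi\sqrt\phi$ and $|B-\sin B|\le\Pi\phi$ everywhere. Let $g=1+R1$. The identity $B=y+T(\sin B)$ and \eqref{Dphi} give
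\begin{equation}\label{yg}
yg=B+R(B-\sin B)\le B+\Pi A .
\end{equation}
At $z=\theta+iy$ we have $|L_1|\le1+T|L_1|$, so $|L_1|\le g$. Since $A\le\Pi\min(1,\sqrt\phi)$, the bound
\[
y^j|L_j|\le\Pi\min(1,\sqrt\phi)
\]
holds for $j=1$. Suppose it holds for all orders below some $j\ge2$. Then $y^j|Y_j|\le\Pi\phi$, because every product has at least two factors. Comparing \eqref{FdB} with \eqref{Dphi} gives $y^j|F^{(j)}|\le\Pi D$. Hence $y^j|L_j|\le\Pi A$, which closes the induction, and $y^j|K^{(j)}(\theta+iy)|\le\Pi\cD$.

\emph{Step 2: the case of bounded $M:=h*F$.}
We have $(\Im F_y)^2\le F^2-(\Re F_y)^2\le2FD$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
(B-y)^2\le2MA .
\end{equation}
So \eqref{star} holds whenever $\sup M\le\Pi$. This settles $\theta\le0$, for which $M\le\Lambda$.

From now on $\theta>0$, so $F$ and $M$ are nondecreasing. For $0\le s_1<s_2\le t$, let $\Delta$, $\delta A$, $\delta B$ be the increments of $\log F$, $A$, $B$ over $[s_1,s_2]$. By \eqref{V},
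\begin{equation}\label{clock}
0\le\Delta=\int_0^\infty h(u)\big(F(s_2-u)-F(s_1-u)\big)\,du\le\Lambda\int_{s_1}^{s_2}F .
\end{equation}
Put
\[
\xi=\frac{\sin(y/2)}{\sinh(\theta/2)},\qquad \varepsilon=\frac1{2\Lambda(1+\cD)}\le\frac12 .
\]

\emph{Step 3: the case $\xi\le\varepsilon^2/2$.}
For $z=\theta+iy$ we have $|e^z-1|^2=(1+\xi^2)(e^\theta-1)^2$. Summing a geometric series gives, for integers $k\ge l\ge0$,
\[
|e^{kz}-e^{lz}|\le\sqrt{1+\xi^2}\,(e^{k\theta}-e^{l\theta}).
\]
Since $S_s$ is nondecreasing, the increments of $F_y$ are at most $\sqrt{1+\xi^2}$ times those of $F$ in modulus. By \eqref{V}, the same holds for the increments of $L$. That is,
\begin{equation}\label{inc}
|\Delta-\delta A+i\,\delta B|\le\sqrt{1+\xi^2}\,\Delta,\qquad\text{so}\qquad(\delta B)^2\le2\Delta\,\delta A+\xi^2\Delta^2 .
\end{equation}

If $|B|<3\pi/2$ on $[0,t]$, then \eqref{star} is trivial. Otherwise let $s_2$ be the first time at which $|B|=3\pi/2$, and let $s_1$ be the last earlier time at which $|B|=\pi$. On $[s_1,s_2]$ we have $\cos B\le0$, so $D\ge F$. Then \eqref{clock} gives $\Delta\le\Lambda\cD\le1/(2\varepsilon)$, and \eqref{inc} gives $\pi^2/4\le2\Delta\,\delta A+1$. Hence $A(s_2)\ge\varepsilon$.

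Suppose that $A\ge\varepsilon/2$ on $[s_2,s]$. There $D\ge\varepsilon F/4$, so the increment of $\log F$ over $[s_2,s]$ satisfies $\Delta\le2/\varepsilon^2$. By \eqref{inc},
\[
A(s)\ge\varepsilon-\xi^2\Delta/2\ge\varepsilon-\varepsilon^2/4>\varepsilon/2,\qquad |B(s)-B(s_2)|\le4/\varepsilon^2 .
\]
By continuity these bounds hold on all of $[s_2,t]$, which proves \eqref{star}.

\emph{Step 4: the case $\xi>\varepsilon^2/2$.}
Here $y/\theta\ge\xi>\varepsilon^2/2$. By Step 2 it suffices to show that $M(t)\le\Pi$. Let $M_0=\Lambda+2$. We first prove that
\begin{equation}\label{persist}
M(s)\ge M_0\quad\Longrightarrow\quad A(s)\ge1/\Pi .
\end{equation}

Fix such an $s$. The function $M(s;\vartheta)=(h*F(\cdot;\vartheta))(s)$ is increasing and convex in $\vartheta$, and $M(s;0)\le\Lambda$. Choose $\vartheta\in(0,\theta]$ with $M(s;\vartheta)=M_0$. Mark with a tilde the objects formed with $(s,\vartheta)$ in place of $(t,\theta)$.

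The function $D=\EE[e^{\theta S}(1-\cos yS)]$ increases with $\theta$. Hence $\tilde A\le A$ and $\tilde\cD\le\cD$. Since $\tilde M\le M_0$ on $[0,s]$, Steps 1 and 2 apply to the tilded objects. From \eqref{yg}, \eqref{CS} and $\tilde A\le\Lambda\cD$ we obtain
\[
U_1:=y\tilde g+\tilde A\le y+\Pi\sqrt{\tilde A}.
\]
On the other hand,
\[
U_1=y+h*\big(\tilde Fe^{-\tilde A}y\tilde g+\tilde D\big)\ge y+h*\big(\tilde F\,(1-e^{-\tilde A}(1-y\tilde g))\big)\ge y+h*\big(\tilde F(1-e^{-U_1})\big).
\]
The function $U_0=L(\cdot;\vartheta)-L(\cdot;\vartheta-y)\ge0$ solves $U_0=y+h*(\tilde F(1-e^{-U_0}))$. Gronwall's inequality, applied to $(U_0-U_1)^+$, gives $U_0\le U_1$. By convexity and monotonicity,
\[
U_0(s)-y=M(s;\vartheta)-M(s;\vartheta-y)\ge\min(1,y/\vartheta)(M_0-\Lambda)\ge\varepsilon^2 .
\]
Thus $\varepsilon^2\le\Pi\sqrt{A(s)}$, which is \eqref{persist}.

If $M(t)>M_0$, choose $s_1$ with $M(s_1)=M_0$. By \eqref{persist}, $D\ge F/\Pi$ on $[s_1,t]$. Since $M(s)=\log F(s)-\theta+\int_0^sh$, \eqref{clock} yields $M(t)\le M_0+\Lambda+\Pi\cD$.
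\end{proof}

\begin{proof}[Proof of Lemma \ref{L:loc}]
Put $y=u/\sigma$. Then $|e^\Phi|=e^{-\cD}$, and Lemma \ref{L:key} gives $|\Phi^{(j)}(u)|\le\Pi|u|^{-j}$ for $j\ge2$.

Suppose that $|\Phi''(u)|\le1/2$. Then $\sum_kk^2p_ke^{k\theta}(1-\cos ky)\ge\sigma^2/2$. By the Cauchy--Schwarz inequality and Lemma \ref{L:cum},
\[
K'(\theta)-\Re K'(\theta+iy)=\sum_kkp_ke^{k\theta}(1-\cos ky)\ge\frac{\sigma^4}{8K'''(\theta)}\ge2c_*\sigma
\]
for a suitable $c_*(\Lambda)>0$. Hence $|\Phi'(u)|\ge c_*$. It follows that on the set $\{|\Phi'|<c_*\}$ we have $u^2\le2\Pi$, and therefore $e^{-\cD}\le C|u|^{-k-1}$.

Let $\chi_1$ be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. By the previous paragraph, inserting the factor $\chi_1(|\Phi'|^2/c_*^2)$ changes the integral by $O(r^{-k})$. It remains to bound $\int fe^\Phi$, where
\[
f=(1-\chi(u/r))\,\cA\,\chi_1(|\Phi'|^2/c_*^2).
\]
We have $J'=J-J^2$ and $|J(\theta+iy)|\le\min(J(\theta),C/|y|)$. Hence $|\cA^{(j)}(u)|\le C|u|^{-j}$. On the support of $f$ we have $|u|\ge\frac12$ and $|\Phi'|\ge c_*/\sqrt2$. So there, for every $j\ge0$,
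\[
|f^{(j)}|+|(1/\Phi')^{(j)}|\le\Pi|u|^{-j}.
\]
The functions $f$, $\Phi'$ and $e^\Phi$ are smooth on the circle $\mathbb R/2\pi\sigma\mathbb Z$. Integrate by parts $k+1$ times, each time replacing $f$ by $-(f/\Phi')'$. The resulting integrand is bounded by $\Pi e^{-\cD}|u|^{-k-1}\le C|u|^{-k-1}$ and vanishes for $|u|<r/2$.
\end{proof}

We will use the inversion formulas
\begin{equation}\label{inv}
\sigma\PP_\theta(N_t=m)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^\Phi\,du,\qquad
\PP(N_t\ge m)=\frac{e^{K(\theta)-m\theta}J(\theta)}{2\pi\sigma}\int_{-\pi\sigma}^{\pi\sigma}\cA e^\Phi\,du .
\end{equation}
The second holds for $\theta>0$, with the nontrivial $\cA$. We will also use the probability measure
\[
\varpi=\sigma^{-2}\sum_kk^2p_ke^{k\theta}\delta_{k/\sigma},\qquad\text{for which}\qquad \kappa_j=\int x^{j-2}\,\varpi(dx).
\]

\begin{proof}[Proof of Lemma \ref{L:llt}]
The characteristic functions converge locally uniformly to some $\hat f$. In \eqref{inv}, apply Lemma \ref{L:loc}, pass to the limit along the sequence, and then let $r\to\infty$. This gives the stated convergence, with
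\[
f(x)=\lim_{r\to\infty}\frac1{2\pi}\int\chi(u/r)\hat f(u)e^{-iux}\,du .
\]
This limit is uniform on $[-c_*,c_*]$. So $f$ is continuous, and it is a density of the limit law on $(-c_*,c_*)$.

It remains to prove $f(0)>0$. Since $\kappa_3\le C$, we may assume that $\varpi$ converges weakly to a probability measure $\varpi_\infty$. Then
\[
\log\hat f(u)=\int(e^{iux}-1-iux)x^{-2}\,\varpi_\infty(dx).
\]
By Lemma \ref{L:cum}, the function $V(\lambda)=\int e^{-\lambda x}\varpi(dx)=K''(\theta-\lambda/\sigma)/\sigma^2$ satisfies $-V'\le C(V/\sigma+V^{3/2})$. In the limit this gives $\int e^{-\lambda x}\varpi_\infty(dx)\ge(1+C\lambda)^{-2}$ for $\lambda\ge0$. Hence $0$ belongs to the support of $\varpi_\infty$.

We now use \cite[Theorem 24.10]{Sato}. If an infinitely divisible law without negative jumps has a Gaussian part, or has $0$ in the support of its L\'evy measure, then its support is $\mathbb R$ or a half-line. This applies to the law with characteristic function $\hat f^{1/2}$. That law has mean $0$ and positive variance, so its support contains a neighbourhood of $0$.

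Write $N_t$ as the sum of two independent Hawkes counts with baseline $\nu/2$. They remain independent under $\PP_\theta$, and they satisfy \eqref{A} with $2\Lambda$. Applying the first paragraph to them shows that $\hat f^{1/2}$ has a continuous density $f_1$ near $0$. Applying it to the convolution formula gives $f(0)\ge\int_{-c}^cf_1(x)f_1(-x)\,dx$. For small $c$, the function $f_1$ is positive on a dense open subset of $(-c,c)$. So the integral is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{K}, $\sigma^2\ge n\ge1$. So $\kappa_j\le C$ by Lemma \ref{L:cum}. Lemma \ref{L:loc} with $r=1$ shows that the integrals in \eqref{inv} are bounded when $|m-n|\le c_*\sigma$.

\emph{Two-sided bounds.} We claim that for some $c>0$,
\begin{equation}\label{window}
c\le\sigma\PP_\theta(N_t=m)\le C\qquad\text{whenever }|m-n|\le c\sigma .
\end{equation}
If not, there is a sequence with $|m-n|/\sigma\to0$ and $\sigma\PP_\theta(N_t=m)\to0$. If $\sigma$ is unbounded, tightness and Lemma \ref{L:llt} give a contradiction.

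If $\sigma$ is bounded, then $n$ is bounded and eventually $m=n$. The total mass $b=\sum_kp_ke^{k\theta}=\int_0^tF$ lies in $[n^2/\sigma^2,n]$, and $p_1e^\theta=\int_0^tFe^{-h*F}\ge be^{-\Lambda b}$. Hence
\[
\PP_\theta(N_t=n)\ge e^{-b}(be^{-\Lambda b})^n/n!
\]
is bounded below, again a contradiction.

The case $m=n$ of \eqref{window} gives the two-sided bound in (i). For (ii), write
\[
\PP(N_t\ge n)=e^{K(\theta)-n\theta}\sum_{m\ge n}e^{-\theta(m-n)}\PP_\theta(N_t=m).
\]
By \eqref{window}, the terms with $m-n\le c\sigma$ have a sum comparable to $\min(1,J(\theta)/\sigma)$. The other terms contribute at most $e^{-c\sigma\theta}\le C/(1+\sigma(1-e^{-\theta}))$.

\emph{Expansions.} Take $m=n$. Let $\epsilon_0=\kappa_{2v+2}^{1/(2v)}$ for \eqref{exp1}, and let $\epsilon_0$ be the maximum of this number and $1/(\sigma\theta)$ for \eqref{exp2}. Jensen's inequality for $\varpi$ gives
\[
1/\sigma\le\kappa_3,\qquad |\Phi^{(j)}|\le\kappa_j\le\epsilon_0^{j-2}\quad(3\le j\le2v+2).
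\]
Also $|\cA^{(j)}|\le C\epsilon_0^j$, since $\sum_kk^je^{-k\theta}\le C\theta^{-j}J(\theta)$. So the $k$-th coefficient is $O(\epsilon_0^{2k})$ for $k<v$, and there is nothing to prove if $\epsilon_0\ge1$.

Otherwise take $r=\epsilon_0^{-1/3}\le\sigma$. By Lemma \ref{L:loc}, inserting $\chi(u/r)$ in \eqref{inv} costs $O(\epsilon_0^{2v})$. For $|u|\le r$ and $0\le\epsilon\le1$, consider
\[
G(\epsilon)=\cA(\epsilon u)\exp\Big(u^2\int_0^1(1-\tau)\big(\Phi''(\epsilon\tau u)+1\big)\,d\tau\Big).
\]
Then $\cA(u)e^{\Phi(u)}=e^{-u^2/2}G(1)$. The exponent in $G$ is at most $\kappa_3|u|^3\le1$ in modulus. For $1\le j\le2v$, its $j$-th derivative in $\epsilon$ is at most $\kappa_{j+2}|u|^{j+2}$. Hence
\[
|G^{(j)}|\le C\epsilon_0^j(1+|u|)^{3j},\qquad j\le2v.
\]
Expand $G(1)$ by Taylor's formula at $0$, with remainder of order $2v$, and integrate against $\chi(u/r)e^{-u^2/2}$. The terms of odd order are odd in $u$ and vanish. Removing the cutoff from the others costs $O(\epsilon_0^{2v})$ and produces $c_k$, respectively $\tilde c_k$.
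\end{proof}

\begin{proof}[Proof of Proposition \ref{P:transfer}]
Let $\Psi_t(\lambda)=K_t(\theta_0+\lambda/\ell)-\lambda n_0/\ell-C_t$. Then $\Psi_t''$ is increasing, and $|\Psi_t''(\lambda)|\le\Psi_t''(\Re\lambda)$. Taking second differences shows that $\Psi_t''(\lambda)$ stays bounded for each $\lambda<0$.

Let $\lambda_*\ge0$ be the supremum of those $\lambda<\lambda_0$ for which it stays bounded. By Vitali's theorem, $\Psi_t\to\Psi$ together with all derivatives, locally uniformly on $(-\infty,\lambda_*)$. Suppose $\lambda_*<\lambda_0$. Then $\Psi''$ is bounded near $\lambda_*$. By Lemma \ref{L:cum}, $\Psi_t'''\le C(\Psi_t''/\ell+(\Psi_t'')^{3/2})$, and this keeps $\Psi_t''$ bounded a fixed distance beyond $\lambda_*$. This contradiction shows that $\lambda_*=\lambda_0$.

Therefore the saddlepoint is $\theta=\theta_0+(\lambda_1+o(1))/\ell$, and $\sigma^2/\ell^2\to\Psi''(\lambda_1)>0$. Also
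\[
K_t(\theta)-n\theta=C_t-n\theta_0+\Psi(\lambda_1)-\lambda_1y+o(1).
\]
Under $\PP_\theta$, the moment generating function of $(N_t-n_0)/\ell$ converges near $0$ to that of the density $e^{\lambda_1u-\Psi(\lambda_1)}f(u)$. Lemma \ref{L:llt} gives $\ell\,\PP_\theta(N_t=n)\to e^{\lambda_1y-\Psi(\lambda_1)}f(y)$. Multiplying by $e^{K_t(\theta)-n\theta}$ completes the proof.
\end{proof}

\subsection{Proofs of the Results in Section \ref{S:linear}}

\begin{proof}[Proof of Theorem \ref{T:linear}]
(i) By bounded convergence, $K_t/t\to\eta$ locally uniformly on $\{\Re z<\theta_c\}$. Hence $\theta\to\theta^*$, $\sigma^2\sim t\eta''(\theta^*)$ and $\kappa_j\asymp t^{1-j/2}$. Since $p_1\ge\nu te^{-\rho}$, we have $|e^{\Phi(u)}|\le e^{-cu^2}$ for $|u|\le\pi\sigma$. This bound replaces Lemma \ref{L:loc}, and the proof of \eqref{exp1} and \eqref{exp2} applies without \eqref{A}.

For the other parts we use the identity
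\begin{equation}\label{series}
F_\infty(z)-F(s;z)=(e^z-1)\sum_{k\ge1}\PP(S_s\le k<S_\infty)\,e^{kz}.
\end{equation}
Fix a real $\vartheta<\theta_c$ with $\vartheta\ne0$, and for the moment write $\gamma=F_\infty(\vartheta)$. The function $d(s)=|\gamma-F(s;\vartheta)|$ decreases to $0$. Subtracting the logarithms of the equations for $F$ and $F_\infty$ gives
\begin{equation}\label{d}
|\log\gamma-\log F(s;\vartheta)|=h*d(s)+|\gamma-1|H(s).
\end{equation}
Therefore, as $s\to\infty$,
\begin{equation}\label{d2}
d(s)=(\gamma+o(1))\big(h*d(s)+|\gamma-1|H(s)\big),\qquad \gamma\rho<1 .
\end{equation}

(ii) We have $\int_0^th*d=\rho\int_0^td-d*H(t)$. Also $d*H(t)=o(\int_0^tH)$, because $d\to0$ and $\int_0^\infty H=\infty$. Integrating \eqref{d2} gives
\[
\varphi_t(\vartheta):=\int_0^t\big(F(s;\vartheta)-\gamma\big)\,ds\sim\frac{\gamma(1-\gamma)}{1-\gamma\rho}\int_0^tH .
\]
By \eqref{series}, $\varphi_t(\vartheta)/(1-e^\vartheta)$ is monotone in $\vartheta$. So this equivalence is uniform near $\theta^*$.

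Now $K_t=t\eta+\nu\varphi_t$, and $\theta$ and $\theta^*$ minimize $K_t(\vartheta)-n\vartheta$ and $\eta(\vartheta)-x\vartheta$ respectively. Hence
\[
\nu\varphi_t(\theta)\le K_t(\theta)-n\theta+tI(x)\le\nu\varphi_t(\theta^*).
\]
At $\theta^*$ we have $\nu\gamma/(1-\gamma\rho)=x$. So (ii) follows from (i).

(iii) Integrating \eqref{d2} now gives $\int_0^\infty d<\infty$. By \eqref{series},
\[
\cE_t(z)=(e^z-1)\sum_kr_t(k)e^{kz},\qquad 0\le r_t(k)\le r_0(k),
\]
and the series converges for $\Re z<\theta_c$. In particular $\psi$ is analytic there, and $e^{K_t}=e^{t\eta}\psi\,e^{\cE_t}$.

On the segment $z=\theta^*+iy$, $|y|\le\pi$, we have $|\cE_t(z)|\le C|\cE_t(\theta^*)|\to0$. For $C$ large, the terms with $k>C\log t$ contribute $O(t^{-v})$. Therefore
\[
e^{\cE_t(z)}=1+\cE_t(\theta^*)\big(1+O(|y|\log t+|\cE_t(\theta^*)|)\big)+O(t^{-v}).
\]
Insert this in
\[
\PP(N_t=n)=\frac{e^{-tI(x)}}{2\pi}\int_{-\pi}^{\pi}e^{t(\eta(z)-\eta(\theta^*)-ixy)}\,\psi(z)\,e^{\cE_t(z)}\,dy .
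\]
The first exponential is at most $e^{-cty^2}$ in modulus. Laplace's method gives the stated formula. For $\PP(N_t\ge n)$, multiply the integrand by $J(z)$.

By \eqref{d2}, $d\ge cH$ eventually, so $|\cE_t(\theta^*)|\ge c\,tH(2t)$. Thus $\cE_t(\theta^*)=O(t^{-v})$ forces $H(t)=O(t^{-v-1})$. Conversely, choose $\gamma'>\gamma$ and $\delta>0$ with $\gamma'\rho(1-\delta)^{-v-1}<1$. For large $s$, \eqref{d2} gives
\[
d(s)\le\gamma'\rho\,d((1-\delta)s)+CH(\delta s).
\]
If $H(s)=O(s^{-v-1})$, it follows that $s^{v+1}d(s)$ is bounded, and so $\cE_t(\theta^*)=O(t^{-v})$. The last assertion of the theorem follows from (ii) and (iii), since $|\cE_t(\theta^*)|$ is monotone in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:super}]
We claim that if $\delta\downarrow0$ and $\log(1/\delta)=o(t)$, then
\begin{equation}\label{superK}
K_t(-\delta)=t\eta(-\delta)-\beta\log\delta+\log C_0+o(1).
\end{equation}
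Put $\tau=\alpha^{-1}\log(1/\delta)$ and $d(s)=F(s;-\delta)-F_\infty(-\delta)\in[0,1]$. Then $K_t(-\delta)-t\eta(-\delta)=\nu\int_0^td$. We have $F_\infty(-\delta)=q+O(\delta)$, and
\[
F(\tau+r;-\delta)\to\Upsilon(r):=\EE e^{-We^{\alpha r}},\qquad 0\le1-F(\tau+r;-\delta)\le Ce^{\alpha r}.
\]
Hence, for each $b>0$,
\[
\int_0^{\tau+b}d=(1-q)\tau+\int_{-\infty}^b\big(\Upsilon(r)-q-(1-q)1_{\{r<0\}}\big)\,dr+o(1).
\]

By \eqref{d}, $d\le F\,(h*d+H)$. Fix $\gamma'\in(q,1/\rho)$. Since $\Upsilon(\infty)=q$, for $b$ large and then $t$ large we have $F\le\gamma'$ on $[\tau+b,t]$. Integrating over this interval gives
\[
(1-\gamma'\rho)\int_{\tau+b}^td\le\int_0^{\tau+b}d(\tau+b-u)H(u)\,du+\int_{\tau+b}^\infty H .
\]
The right side converges to $\int_0^\infty(\Upsilon(b-u)-q)H(u)\,du$, which tends to $0$ as $b\to\infty$. It follows that $\Upsilon-q$ is integrable at $+\infty$, and that
\[
\int_0^td-(1-q)\tau\to\int_{\mathbb R}\EE\big[e^{-We^{\alpha r}}-1_{\{r<0\}};W>0\big]\,dr=-\frac1\alpha\EE[\gamma_E+\log W;W>0].
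\]
This proves \eqref{superK} and $0<C_0<\infty$.

Since $\rho q<1$, the function $\eta$ extends analytically across $0$, with
\[
\eta(z)=-\nu(1-q)+x_cz+\tfrac12\varsigma^2z^2+O(z^3).
\]
We apply Proposition \ref{P:transfer} with $\theta_0=0$, $n_0=x_ct$, $\lambda_0=0$ and $C_t=-\nu(1-q)t+\beta\log\ell+\log C_0$. Passing to subsequences, there are two cases.

If $(n-x_ct)/\sqrt t\to\infty$, take $\ell=n-x_ct$. Then $\Psi(\lambda)=-\beta\log|\lambda|$, $f(y)=y_+^{\beta-1}/\Gamma(\beta)$, and the relevant point is $y=1$.

If $(n-x_ct)/\sqrt t$ converges, take $\ell=\sqrt t$. Then $\Psi(\lambda)=\varsigma^2\lambda^2/2-\beta\log|\lambda|$ and $f(y)=\EE[(y-\varsigma Z)_+^{\beta-1}]/\Gamma(\beta)$. In this case $\Psi'$ maps $(-\infty,0)$ onto $\mathbb R$.

Both cases give the stated formula, because $\EE[(y-\varsigma Z)_+^{\beta-1}]\sim y^{\beta-1}$ as $y\to\infty$.
\end{proof}

\subsection{Proofs of the Results in Section \ref{S:quad}}

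\begin{proof}[Proof of Theorem \ref{T:quad}]
Let $X$ have density $h/\rho$. For $0\le\delta\le\theta_c$, put $w=w_\delta=1-\rho F(\cdot;\theta_c-\delta)$. This function is nonincreasing on $\mathbb R$, takes values in $[0,1-\rho]$, and increases with $\delta$. Equation \eqref{V} becomes
\[
-\log(1-w(s))=\delta+\EE w(s-X),\qquad s\ge0.
\]
Let $G(w)=-\log(1-w)-w$, which lies in $[w^2/2,Cw^2]$, and let $V(s)=V_\delta(s)=\int_0^\infty w(s-u)\PP(X>u)\,du$. For $s>0$ and $0<\epsilon<1$,
\begin{equation}\label{Vw}
V'=\delta-G(w),\qquad \mu w(s)\le V(s)\le\mu w((1-\epsilon)s)+\EE(X-\epsilon s)^+ .
\end{equation}
Since $\EE X^2<\infty$, the function $s\,\EE(X-s)^+$ is bounded and tends to $0$.

Integrating \eqref{Vw} over $[s/2,s]$ gives $w(s)^2\le2\delta+Cw(s/4)/s+C/s^2$. So the supremum $m$ of $w(s)/(s^{-1}+\sqrt\delta)$ over any interval $(0,s_0]$ satisfies $m^2\le C(1+m)$. Moreover $G(w(\infty))=\delta$ and $V'\ge-CV^2$. These three facts give
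\begin{equation}\label{apriori}
c\sqrt\delta\le w(s)\le C(s^{-1}+\sqrt\delta),\qquad V(s)\ge\frac c{1+s}.
\end{equation}

(i) Write $\theta=\theta_c-\delta$, and let $\delta_0$ be a small constant. The total progeny has the Borel distribution, so $\PP(S_\infty=k)\le Ck^{-3/2}e^{-k\theta_c}$. For $0<\delta\le\theta_c$ and $j\ge1$ this gives
\[
K_t^{(j)}(\theta)\le t\eta^{(j)}(\theta)\le Ct\delta^{1/2-j}.
\]

Suppose $t^{-2}\le\delta\le\delta_0$. By \eqref{apriori}, $w_{b\delta}-w_\delta\ge\sqrt\delta$ on $[t/2,t]$ for a large constant $b$. Hence $K_t(\theta)-K_t(\theta_c-b\delta)\ge ct\sqrt\delta$, and convexity gives $n=K_t'(\theta)\ge ct\delta^{-1/2}$. Compare this with the upper bound for $K_t'(\theta_c-b'\delta)$, for a larger constant $b'$. Since $K_t''$ is increasing, we get $\sigma^2\ge ct\delta^{-3/2}$. Thus
\[
\kappa_{2v+2}\le C(t\sqrt\delta)^{-v}\le C(n/t^2)^v.
\]

If $\delta>\delta_0$, then $K_t^{(j)}(\theta)\asymp te^\theta$ for every $j\ge1$, the lower bound coming from $p_1$. So $\kappa_{2v+2}\le Cn^{-v}$. In the remaining case $\delta<\min(t^{-2},\delta_0)$, we have $n\ge ct^2$ by monotonicity of $K_t'$, and $\kappa_{2v+2}\le C$ by Theorem \ref{T:main}.

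(ii) Let $\delta=\lambda/t^2$ with $\lambda\ge0$. By \eqref{apriori} and Helly's theorem, along a subsequence $tw_\delta(tr)$ converges to a finite nonincreasing function $\omega_\lambda(r)$, at its continuity points $r>0$. By \eqref{Vw}, $tV_\delta(tr)\to\mu\omega_\lambda(r)$ at these points. Passing to the limit in \eqref{Vw} and \eqref{apriori} gives
\[
\mu\omega_\lambda'=\lambda-\omega_\lambda^2/2,\qquad \omega_\lambda(0+)=\infty .
\]
The solution is unique, as one sees from the equation for $1/\omega_\lambda$. With $k=\sqrt{\lambda/2}/\mu$, it is $\omega_\lambda(r)=2\mu k\coth(kr)$ for $\lambda>0$, and $\omega_0(r)=2\mu/r$. In particular $sw_0(s)\to2\mu$, which gives the estimate of $K_t(\theta_c)$.

To control small $r$, note that $(V_\delta-V_0)'\le\delta$ and $V_\delta(0)=V_0(0)$. Integrating $V_\delta(s)-V_0(s)\le\delta s$ over $[0,2\epsilon t]$ gives
\[
\EE[X\wedge\epsilon t]\int_0^{\epsilon t}(w_\delta-w_0)\le2\lambda\epsilon^2 .
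\]
Consequently
\[
K_t(\theta_c-\lambda/t^2)-K_t(\theta_c)\to-\frac\nu\rho\int_0^1(\omega_\lambda-\omega_0)\,dr=-\beta_0\log\frac{\sinh k}{k}=-\beta_0\sum_{j\ge1}\log\Big(1+\frac{\lambda}{2\pi^2\mu^2j^2}\Big).
\]
The limit is the logarithm of the Laplace transform of $f$. Apply Proposition \ref{P:transfer} with $\theta_0=\theta_c$, $n_0=0$, $\ell=t^2$, $C_t=K_t(\theta_c)$ and $\lambda_0=2\pi^2\mu^2$. Since $\Psi'$ maps $(-\infty,\lambda_0)$ onto $(0,\infty)$, every $y>0$ is covered.
\end{proof}

\end{document}
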